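\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kol}{\mathsf{Kol}}
\newcommand{\fac}{\mathsf{Fac}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Non-automaticity of the Kolakoski Stream\\ for Strongly Connected Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kolakoski stream is the infinite sequence over $\{1,2\}$ that starts with $1$ and lists the lengths of its own runs. It is an open problem whether this stream is automatic.

We prove that in no base it is generated by a strongly connected automaton. Equivalently, it is not a coding of a fixed point of a primitive uniform morphism. For arbitrary automata we obtain a conditional answer: the stream is not automatic if it is uniformly recurrent, or if the frequency of $1$ exists, whatever its value. The unrestricted problem remains open.

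The proof compares repetitions in a stream with repetitions in its stream of run lengths. The same comparison characterizes the uniformly recurrent automatic streams over two letters whose run lengths are automatic in the same base.
\end{abstract}

\section{Introduction}

A stream is an infinite sequence of symbols. A \emph{run} of a stream is a maximal block of equal consecutive symbols, and we write $\Delta(x)$ for the stream of lengths of the runs of $x$. The \emph{Kolakoski stream} \cite{O39,K65}
\[ \kol \;=\; 1\;22\;11\;2\;1\;22\;1\;22\;11\;2\;11\;22\;1\cdots \]
is the unique stream over $\{1,2\}$ that starts with $1$ and satisfies $\Delta(\kol)=\kol$.

Many classical streams have a finite description of another kind. A stream is \emph{$k$-automatic} if a finite automaton computes its $n$-th element from the digits of $n$ in base $k$ \cite{AS03}. The Thue-Morse stream, the Rudin-Shapiro stream and the paper folding stream are $2$-automatic, each by a strongly connected automaton. In this paper we ask whether $\kol$ has such a description.

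The usual ways of refuting automaticity \cite{ASY} need information that is not available for $\kol$. An irrational letter frequency would suffice, but the frequency of $1$ in $\kol$ is conjectured to be $1/2$, and is not known to exist. A superlinear number of factors would suffice too, but no such lower bound is known for $\kol$.

Our approach uses divisibility instead. In a uniformly recurrent, aperiodic $k$-automatic stream, a factor whose length is a large constant times $k^N$ can only recur at distances divisible by $k^N$. If the stream of run lengths is $k$-automatic as well, then the number of runs between two such occurrences is also divisible by $k^N$. For consecutive occurrences both numbers are $O(k^N)$, so their quotient lies in a finite set that does not depend on $N$. As this quotient converges to the mean run length $\lambda$, it is eventually \emph{equal} to $\lambda$. For a fixed point of $\Delta$ the division by $\lambda$ can be repeated many times, and this forces $\lambda$ to be an integer. But for $\kol$ we have $1<\lambda<2$.

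This leads to the following results, valid for every $k\geq2$.
\begin{itemize}
\item No strongly connected automaton and no synchronizing automaton generates $\kol$ in base $k$ (Corollary~\ref{coraut}). This does not depend on any conjecture.
\item If $\kol$ is $k$-automatic, then it is not uniformly recurrent and the frequency of $1$ does not exist (Theorem~\ref{main}).
\item Let $x$ be a uniformly recurrent, aperiodic $k$-automatic stream over two letters. Then $\Delta(x)$ is $k$-automatic if and only if the number of runs in the first $n$ symbols of $x$ is $\alpha n+O(1)$ for some $\alpha$ (Theorem~\ref{crit}).
\end{itemize}
We do not settle the problem for arbitrary automata. What remains is the possibility that $\Delta$ cyclically permutes four or more uniformly recurrent parts of $\kol$, not all having the same letter frequency.

It is known that $\kol$ is not obtained by iterating a single morphism \cite{CKL92}. This does not cover automatic streams, since for them a coding is applied after the iteration. The main conjectures on $\kol$ are discussed by Dekking \cite{D97} and Sing \cite{S11}. One of them states that every so-called smooth word occurs in $\kol$. It would imply non-automaticity, since the number of smooth words grows superlinearly; see \cite{CH26} for recent bounds. Chv\'atal \cite{C93} showed that the upper and lower frequencies of $1$ are within $0.001$ of $1/2$.

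Our method is closest to the work of Krawczyk and M\"ullner \cite{KM}, who characterize automaticity of uniformly recurrent substitutive streams by a condition on the lengths of return words. Their criterion starts from a given substitution, and for $\kol$ none is known. The divisibility property that we use goes back to Dekking \cite{D78}, and in the presence of a coding to M\"ullner and Yassawi \cite{MY}. We include a proof of the quantitative form that we need.

In Section~\ref{seccomp} we describe the uniformly recurrent parts of an automatic stream, and in Section~\ref{secrep} we prove the divisibility property. Section~\ref{secrun} studies the transition to run lengths. The main theorem is stated and proved in Section~\ref{secmain}, and extended to other pairs of letters in Section~\ref{secab}. Section~\ref{secconcl} describes the remaining case.

\section{Streams: Automata and Components}
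\label{seccomp}

All alphabets are finite, positions are counted from $0$, and $k\geq2$ is an integer. We write $\fac(x)$ for the set of finite factors of a stream $x$, and $x[i,j)$ for its factor at positions $i,\ldots,j-1$. For a word $w$ whose letters are numbers, $\Sigma w$ is the sum of its letters. A stream is \emph{aperiodic} if it is not eventually periodic. By the theorem of Morse and Hedlund \cite{AS03} this holds if and only if it has more than $n$ factors of length $n$, for every $n$.

\begin{defi}
A set $L$ of words is \emph{minimal} if it is infinite, closed under taking factors, and every word of $L$ is a factor of all sufficiently long words of $L$. A \emph{component} of a stream $x$ is a minimal subset of $\fac(x)$. The stream $x$ is \emph{uniformly recurrent} if $\fac(x)$ is minimal.
\end{defi}

Two minimal sets with an infinite intersection are equal. In particular, a uniformly recurrent stream has exactly one component.

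A morphism $\sigma:A^*\to A^*$ is \emph{$k$-uniform} if $|\sigma(d)|=k$ for all $d\in A$. It is \emph{primitive} if for some $c\geq1$ every letter occurs in every word $\sigma^c(d)$. A \emph{coding} is a map from letters to letters.

\begin{defi}
A stream is \emph{$k$-automatic} if it is of the shape $\tau(u)$, where $\tau$ is a coding and the stream $u$ is a fixed point of a $k$-uniform morphism $\sigma$.
\end{defi}

We always assume that every letter occurs in $u$. The corresponding automaton \cite{C72} has the letters as its states. It starts in $u_0$, moves on digit $i$ from $d$ to the letter at position $i$ of $\sigma(d)$, and has output function $\tau$. So throughout this paper automata read the most significant digit first, and the initial state has a loop on the digit $0$. Due to this loop, the automaton is strongly connected if and only if $\sigma$ is primitive. It is \emph{synchronizing} if some string of digits leads all states to the same state.

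\begin{defi}
A \emph{$k$-language} is a set $\fac(\tau(u))$, where $\tau$ is a coding and $u$ is a fixed point of a primitive $k^e$-uniform morphism for some $e\geq1$. It is \emph{aperiodic} if $\tau(u)$ is aperiodic.
\end{defi}

The following two lemmas are standard; for the second one compare \cite{BKK}.

\begin{lem}
\label{lemrec}
Let $L$ be a $k$-language.
\begin{enumerate}
\item There is a constant $C$ such that every word of $L$ of length $m\geq1$ is a factor of every word of $L$ of length at least $Cm$. In particular $L$ is minimal.
\item If the letters of $L$ are numbers, then $\Sigma w/|w|$ converges as $|w|\to\infty$ with $w\in L$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L=\fac(\tau(u))$, where $u=\theta(u)$ and $\theta$ is primitive and $\kappa$-uniform. For every $N$ the stream $\tau(u)$ is a concatenation of blocks $\tau\theta^N(d)$ of length $\kappa^N$.

All factors of $u$ of length two occur in some prefix $\theta^j(u_0)$. So by primitivity there is $c$ such that they all occur in $\theta^c(d)$, for every letter $d$. Choose $N$ with $m\leq\kappa^N<\kappa m$. A word of $L$ of length $m$ lies within two consecutive blocks of length $\kappa^N$, and hence occurs in every block $\tau\theta^{N+c}(d)$. Every word of $L$ of length at least $2\kappa^{N+c}$ contains such a block. This proves the first part, with $C=2\kappa^{c+1}$.

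The incidence matrix of $\theta$ divided by $\kappa$ is primitive and stochastic. By the Perron-Frobenius theorem, the averages of the blocks $\tau\theta^N(d)$ converge for $N\to\infty$ to a limit that is independent of $d$. Apart from fewer than $2\kappa^N$ letters, every word of $L$ is a concatenation of such blocks. This proves the second part.
\end{proof}

The limit in the second part is called the \emph{mean} of $L$ and is written $\lambda(L)$.

\begin{lem}
\label{lemcomp}
Let $x$ be $k$-automatic.
\begin{enumerate}
\item The set of components of $x$ is finite and non-empty, and every component is a $k$-language.
\item For every component $L$ there are integers $j\geq0$ and $\kappa\geq2$ such that $x[j\kappa^N,(j+1)\kappa^N)\in L$ for all $N$.
\item If $x$ is generated by a strongly connected or synchronizing automaton, then $x$ has exactly one component.
\end{enumerate}
\end{lem}
\begin{proof}
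Let $x=\tau(u)$ with $u=\sigma(u)$. Every relation on a finite set has an idempotent power. So there is a power $\theta=\sigma^e$ such that $\theta(d)$ and $\theta^2(d)$ contain the same letters, for every $d$. Put $\kappa=k^e$.

Call a non-empty set $T$ of letters \emph{closed} if $\theta(T)\subseteq T^*$, and \emph{terminal} if moreover it has no proper closed subset. The letters of any word $\theta(d)$ form a closed set. Hence $\theta(d)$ contains a letter of some terminal set, and if $d$ belongs to a terminal set $T$ then $\theta(d)$ contains all letters of $T$.

So the restriction of $\theta$ to a terminal set $T$ is primitive. The map sending $d$ to the first letter of $\theta(d)$ has a periodic point in $T$, so a power of this restriction has a fixed point $u_T$. The $k$-language $L_T=\fac(\tau(u_T))$ consists of the factors of the words $\tau\theta^N(d)$ with $d\in T$. If $u_j=d$ then
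\[ \tau\theta^N(d)=x[j\kappa^N,(j+1)\kappa^N). \]
Hence $L_T$ is a component of $x$, and it has the second property.

Now let $L$ be any component. For every $N$, a sufficiently long word of $L$ contains a block $\tau\theta^{N+1}(d')$, and hence a block $\tau\theta^N(d)$ with $d$ in a terminal set. So $L\cap L_T$ is infinite for some terminal $T$, and $L=L_T$. This proves the first two parts.

If $\sigma$ is primitive then there is only one terminal set. If the automaton is synchronizing, extend a synchronizing string so that its length is a multiple of $e$. It then maps every terminal set into itself. Since distinct terminal sets are disjoint, again there is only one.
\end{proof}

\section{Repetitions in Automatic Streams}
\label{secrep}

\begin{defi}
A \emph{repetition} in a set $L$ of words is a pair $(w,t)$ with $w\in L$ and $1\leq t<|w|$, such that $w_i=w_{i+t}$ for $0\leq i<|w|-t$. The number $t$ is its \emph{period}, and the prefix of $w$ of length $|w|-t$ is its \emph{border}.
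\end{defi}

So a repetition consists of two occurrences of its border at distance $t$. The two occurrences may or may not overlap.

\begin{lem}
\label{lemdiv}
For every aperiodic $k$-language $L$ there is a constant $C$ such that, for all $N$, every repetition in $L$ with a border of length at least $Ck^N$ has a period divisible by $k^N$.
\end{lem}
\begin{proof}
Let $L=\fac(\tau(u))$, where $u=\theta(u)$ for a primitive $\kappa$-uniform morphism $\theta$ on an alphabet $A$, and $\kappa=k^e$. The first claim is proved by the counting argument of \cite{D78,MY}.
\begin{quote}
{\bf Claim 1:} Let $\pi$ be any coding for which $y=\pi(u)$ is aperiodic. Then there is $R\geq1$ such that every repetition in $\fac(y)$ with a border of length at least $R$ has a period divisible by $\kappa$.
\end{quote}
Let $G_N$ consist of the residues $g$ modulo $\kappa^N$ for which every prefix of $y$ occurs in $y$ at some position congruent to $g$. Clearly $0\in G_N$. If $y[0,n)$ occurs at position $i$ and $y[0,i+n)$ occurs at position $j$, then $y[0,n)$ occurs at position $i+j$. So $G_N$ is closed under addition, and therefore consists of the multiples of a divisor $\gamma_N$ of $\kappa^N$.

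Every factor of $y$ lies in a prefix. By choosing a suitable occurrence of this prefix, we find an occurrence of the factor at a position whose residue modulo $\kappa^N$ is less than $\gamma_N$. Since $y=\pi\theta^N(u)$, a factor of length $\kappa^N$ is determined by this residue and two letters of $u$. So there are at most $|A|^2\gamma_N$ such factors, and aperiodicity gives
\[ \kappa^N/\gamma_N<|A|^2 . \]
Hence $\kappa$ divides $\gamma_N$ for large $N$.

Let $g\in G_1$. Every prefix occurs at a position congruent to $g$ modulo $\kappa$. One residue modulo $\kappa^N$ serves for infinitely many prefixes, and hence for all of them. So $g$ is the reduction of an element of $G_N$, and by taking $N$ large we get $g=0$.

Since $G_1=\{0\}$, some prefix of $y$ occurs only at positions divisible by $\kappa$. By Lemma~\ref{lemrec} every sufficiently long factor of $y$ contains this prefix. This proves Claim~1.

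Next consider the codings $\tau_N$ that map $d$ to the block $\tau\theta^N(d)$, regarded as a single letter. The stream $\tau_N(u)$ is obtained by cutting $\tau(u)$ into blocks of length $\kappa^N$, so it is aperiodic. Up to renaming of letters there are only finitely many codings of $A$. Hence a single number $R$ satisfies Claim~1 for all $\tau_N$.
\begin{quote}
{\bf Claim 2:} Every repetition in $L$ with a border of length at least $(R+1)\kappa^N$ has a period divisible by $\kappa^{N+1}$.
\end{quote}
We use induction on $N$. The period $t$ is divisible by $\kappa^N$: trivially for $N=0$, and by the induction hypothesis otherwise. Fix an occurrence of the repetition in $\tau(u)$. The first copy of the border covers $R$ consecutive complete blocks of length $\kappa^N$, and the same blocks appear again $t/\kappa^N$ blocks further on. By Claim~1 for $\tau_N$, the number $t/\kappa^N$ is divisible by $\kappa$. This proves Claim~2.

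Finally, for $N\geq1$ put $M=\lceil N/e\rceil$. Then $\kappa^{M-1}\leq k^N$, and $k^N$ divides $\kappa^M$. So the lemma holds for $C=R+1$.
\end{proof}

\section{The Run Length Transformation}
\label{secrun}

In a finite factor of a stream the first and the last run may be incomplete, so we discard them.

\begin{defi}
A \emph{boundary} of a word or stream $w$ is a position $i\geq1$ with $w_{i-1}\neq w_i$. If $p_1<\cdots<p_h$ are the boundaries of a word $w$, then $D(w)$ is the word with letters
\[ p_2-p_1,\;\; p_3-p_2,\;\;\ldots,\;\; p_h-p_{h-1}. \]
It is empty if $h\leq1$. For a set $L$ of words we put $D(L)=\{D(w)\mid w\in L\}$.
\end{defi}

If $w$ is a factor of $x$, then $D(w)$ is a factor of $\Delta(x)$. If all runs of $w$ have length at most $B$, then
\begin{equation}
\label{eqlen}
|D(w)|\geq |w|/B-2 \qquad\mbox{and}\qquad |w|-2B\leq\Sigma D(w)\leq|w| .
\end{equation}
In a minimal set with at least two letters, every long word contains all letters. So for such a set a common bound $B$ exists.

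\begin{lem}
\label{lemmin}
If $L$ is minimal and has at least two letters, then $D(L)$ is minimal.
\end{lem}
\begin{proof}
By (\ref{eqlen}) the set $D(L)$ is infinite. The factor of $D(w)$ with letters $p_{i+1}-p_i,\ldots,p_j-p_{j-1}$ equals $D(w[p_i-1,p_j+1))$, so $D(L)$ is closed under taking factors. Let $v,w\in L$. If $D(w)$ is sufficiently long, then so is $w$. Then $v$ is a factor of $w$, and $D(v)$ is a factor of $D(w)$.
\end{proof}

The operation $D$ also applies to repetitions.

\begin{lem}
\label{lemder}
Let $(w,t)$ be a repetition whose border $v$ has at least two boundaries. Let $n$ be the number of boundaries of $w$ among $1,\ldots,t$. Then $(D(w),n)$ is a repetition with border $D(v)$, and the first $n$ letters of $D(w)$ have sum $t$.
\end{lem}
\begin{proof}
Let $p_1<p_2<\cdots$ be the boundaries of $w$, of which $p_1,\ldots,p_g$ are those of $v$. For $1\leq i<|v|$, the position $i$ is a boundary if and only if $i+t$ is. Hence $w$ has $n+g$ boundaries, and $p_{n+j}=p_j+t$ for $j=1,\ldots,g$. In particular $n\geq1$. Taking differences shows that $D(v)$ is both a prefix and a suffix of $D(w)$, at distance $n$. The first $n$ letters of $D(w)$ add up to $p_{n+1}-p_1=t$.
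\end{proof}

We call $(D(w),n)$ the \emph{derived repetition}. For long borders one expects $t/n$ to be close to the mean run length. The key step of this paper is that automaticity on both sides makes it equal.

\begin{prop}
\label{proprigid}
Let $L$ and $D(L)$ both be aperiodic $k$-languages, and let $\lambda=\lambda(D(L))$. Then there is $R$ such that for every repetition $(w,t)$ in $L$ with a border of length at least $R$, the derived repetition is defined and has period exactly $t/\lambda$. In particular $\lambda$ is rational.
\end{prop}
\begin{proof}
Let $B$ bound the run lengths in $L$. Let $C\geq1$ be an integer that satisfies Lemmas~\ref{lemrec} and~\ref{lemdiv} for both $L$ and $D(L)$. Put
\[ m_N=B(Ck^N+2),\qquad H=CB(C+2), \]
so that $Cm_N\leq Hk^N$. Let $F$ be the finite set of fractions $p/q$ with $1\leq p,q\leq H$. Choose $\delta>0$ such that no element of $F\setminus\{\lambda\}$ is within distance $\delta$ of $\lambda$. By Lemma~\ref{lemrec} we can fix $N$ such that the average of every word of $D(L)$ of length at least $k^N$ is within distance $\delta$ of $\lambda$. We take $R=m_N$.

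First consider a repetition $(w,t)$ whose border $v$ has length $R$, and for which $t\leq CR$. By (\ref{eqlen}) we have $|D(v)|\geq Ck^N$, so the derived repetition $(D(w),n)$ is defined. Lemma~\ref{lemdiv} applies to both repetitions, and shows that $k^N$ divides both $t$ and $n$. Since $n\leq t\leq Hk^N$, we get $t/n\in F$. By Lemma~\ref{lemder}, the number $t/n$ is the average of a word of $D(L)$ of length $n\geq k^N$. So it is within distance $\delta$ of $\lambda$, and hence $t/n=\lambda$.

Now let $(w,t)$ be any repetition with a border of length at least $R$. Let $v=w[0,R)$, and let $0=i_0<i_1<\cdots<i_s=t$ be all positions up to $t$ at which $v$ occurs in $w$. For $j=1,\ldots,s$ the word $w[i_{j-1}+1,\,i_j+R-1)$ does not contain $v$, and has length at least $i_j-i_{j-1}$. So $i_j-i_{j-1}<CR$ by Lemma~\ref{lemrec}.

Hence the first case applies to the word $w[i_{j-1},\,i_j+R)$ with period $i_j-i_{j-1}$. It shows that $w$ has exactly $(i_j-i_{j-1})/\lambda$ boundaries among $i_{j-1}+1,\ldots,i_j$. Summing over $j$ gives $t/\lambda$ boundaries among $1,\ldots,t$, as required. Since $L$ has repetitions with arbitrarily long borders, $\lambda$ is rational.
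\end{proof}

As a first application we determine when run lengths are automatic. This result is not needed in the later sections.

\begin{thm}
\label{crit}
Let $x$ be a uniformly recurrent, aperiodic $k$-automatic stream over two letters. Let $\rho(n)$ be the number of boundaries of $x$ among $1,\ldots,n$. Then $\Delta(x)$ is $k$-automatic if and only if $\rho(n)-\alpha n$ is bounded for some real number $\alpha$.
\end{thm}
\begin{proof}
Assume that $\Delta(x)$ is $k$-automatic, and put $L=\fac(x)$. Then $L$ is a component of $x$, and $D(L)$ is a component of $\Delta(x)$ by Lemma~\ref{lemmin}. So both are $k$-languages by Lemma~\ref{lemcomp}. The set $D(L)$ consists of the factors of the stream $\Delta(x)$ without its first letter. This stream is aperiodic, because a stream over two letters with eventually periodic run lengths is eventually periodic.

Take $R$ and $\lambda$ from Proposition~\ref{proprigid}. Then $\rho(t)=t/\lambda$ for every position $t$ at which $x[0,R)$ occurs. These positions have bounded gaps, so $\rho(n)-n/\lambda$ is bounded.

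For the converse we use the following known facts.
\begin{itemize}
\item A letter frequency in a $k$-automatic stream is rational whenever it exists \cite{C72}.
\item The $k$-regular integer sequences include the $k$-automatic ones, and are closed under prefix sums and integer linear combinations. Those that are bounded are $k$-automatic \cite[Chapter~16]{AS03}.
\item A stream is $k$-automatic if and only if it is first-order definable in $(\mathbb{N},+,V_k)$, where $V_k(n)$ is the largest power of $k$ dividing $n$ \cite{BHMV}.
\end{itemize}
Assume that $\rho(n)-\alpha n$ is bounded. The indicator stream of the boundaries of $x$ is $k$-automatic, so $\alpha=p/q$ is rational. The sequence $q\rho(n)-pn$ is $k$-regular and bounded, hence definable. So the relation $\rho(n)=j$ is definable. Counting runs from $0$, run number $j$ starts at the least $n$ with $\rho(n)=j$. Hence $\Delta(x)$ is definable too.
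\end{proof}

\begin{example}
The boundaries of the Thue-Morse stream are the positions of the shape $4^i m$ with $m$ odd. So $\rho(n)=n-\lfloor n/2\rfloor+\lfloor n/4\rfloor-\cdots$, and $\rho(n)/n$ tends to $2/3$. For $n=1+4+\cdots+4^{j-1}$ we get $\rho(n)=2n/3+j/3$. By Theorem~\ref{crit} the run lengths are not $2$-automatic, in agreement with \cite{AAS06}.
\end{example}

\section{The Main Theorem}
\label{secmain}

\begin{thm}
\label{main}
Assume that $\kol$ is $k$-automatic for some $k\geq2$. Then $\kol$ has at least four components, and two of its components have different means. Consequently $\kol$ is not uniformly recurrent, and the frequency of $1$ in $\kol$ does not exist.
\end{thm}

By the third part of Lemma~\ref{lemcomp} this has the following unconditional consequence.

\begin{cor}
\label{coraut}
In no base is $\kol$ generated by a strongly connected automaton or by a synchronizing automaton. In particular, $\kol$ is not a coding of a fixed point of a primitive uniform morphism.
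\end{cor}

The proof of Theorem~\ref{main} consists of three steps.
\begin{itemize}
\item We show that $D$ maps components to components, so that some components form a cycle.
\item We show that the product of the means along such a cycle is an integer.
\item We show that every mean lies between $13/9$ and $14/9$.
\end{itemize}
The first two steps do not depend on the letters being $1$ and $2$. For these steps let $1\leq a<b$ be integers, and let $K$ be a stream over $\{a,b\}$ with $\Delta(K)=K$.

\begin{lem}
\label{lemcyc}
Let $K$ be $k$-automatic. Then every component of $K$ is an aperiodic $k$-language. Moreover, for some $r\geq1$ there are distinct components $L_0,\ldots,L_{r-1}$ with $D(L_i)=L_{i+1}$ for all $i$, where $L_r=L_0$.
\end{lem}
\begin{proof}
Let $L$ be a component. The runs of $K$ are bounded, so $L$ contains both letters. By Lemma~\ref{lemmin} and $\Delta(K)=K$, the set $D(L)$ is again a component. By Lemma~\ref{lemcomp} the components form a finite non-empty set of $k$-languages, so $D$ has a cycle on this set.

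A component that is not aperiodic contains a minimal set $\fac(zzz\cdots)$ for some non-empty word $z$, and hence equals it. Assume that such a component exists, and choose it with $|z|$ as small as possible. By rotating $z$ we may assume that its first and last letters differ. Let $z'$ list the lengths of all runs of $z$. Applying $D$ gives the component $\fac(z'z'z'\cdots)$. So $z'$ contains the letter $b\geq2$, and $|z'|<\Sigma z'=|z|$, a contradiction.
\end{proof}

\begin{lem}
\label{lemint}
In the situation of Lemma~\ref{lemcyc}, every $\lambda(L_i)$ is rational, and
\[ \Lambda=\lambda(L_0)\,\lambda(L_1)\cdots\lambda(L_{r-1}) \]
is an integer.
\end{lem}
\begin{proof}
Proposition~\ref{proprigid} applies to every $L_i$. So all these means are rational, and we can write $\Lambda=P/Q$ for coprime positive integers $P$ and $Q$. Let $R$ satisfy the proposition for all $L_i$.

By (\ref{eqlen}) and Lemma~\ref{lemrec}, the quotient $|v|/|D(v)|$ tends to $\lambda(L_{i+1})$ as $|v|\to\infty$ with $v\in L_i$. Hence $|v|/|D^r(v)|$ tends to $\Lambda$ for $v\in L_0$. Fix $\varepsilon>0$. There is $M\geq1$ such that every $v\in L_0$ with $|v|\geq M$ satisfies
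\[ |D^r(v)|\geq\frac{|v|}{\Lambda+\varepsilon}
\qquad\mbox{and}\qquad |D^i(v)|\geq R\quad\mbox{for } 0\leq i<r. \]
Take a repetition in $L_0$ with period $t$ and with such a border $v$. By Lemma~\ref{lemder} and Proposition~\ref{proprigid}, deriving it $r$ times gives a repetition in $L_0$ with border $D^r(v)$ and period exactly $t/\Lambda$.

For $J\geq1$ choose $v\in L_0$ of length $m=\lceil M(\Lambda+\varepsilon)^J\rceil$. Let $C$ be an integer satisfying Lemma~\ref{lemrec} for $L_0$. A word of $L_0$ of length $2Cm$ contains $v$ in both of its halves. So there is a repetition in $L_0$ with border $v$ and period $t\leq2Cm$.

By the choice of $m$, the operation above can be applied $J$ times in succession. The resulting period $tQ^J/P^J$ is an integer. So $P^J$ divides $t$, and
\[ P^J\;\leq\;2C\,\lceil M(\Lambda+\varepsilon)^J\rceil . \]
Taking $J$-th roots and letting $J\to\infty$ gives $P\leq\Lambda+\varepsilon$. As $\varepsilon$ was arbitrary, we get $P\leq P/Q$, so $Q=1$.
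\end{proof}

\begin{lem}
\label{lemeq}
Let $K$ be $k$-automatic. If $K$ is uniformly recurrent, or if the letter frequencies of $K$ exist, then all components of $K$ have the same mean. If all components have the same mean, then this mean is an integer.
\end{lem}
\begin{proof}
A uniformly recurrent stream has only one component. If the letter frequencies exist, then the average of $K[0,n)$ converges to some number $\mu$. For fixed $j$ and $\kappa$ the average of $K[j\kappa^N,(j+1)\kappa^N)$ then converges to $\mu$ as well. By the second part of Lemma~\ref{lemcomp}, every component has mean $\mu$.

If all components have mean $\lambda$, then by Lemma~\ref{lemint} the number $\lambda$ is rational and $\lambda^r$ is an integer. So $\lambda$ is an integer.
\end{proof}

For the third step we return to $\kol$. The following estimate is well known.

\begin{lem}
\label{lemnine}
Every factor of $\kol$ of length $9$ has sum $13$ or $14$.
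\end{lem}
\begin{proof}
The words $111$ and $222$ are not factors of $\kol$. Neither are $12121$ and $21212$, since $D$ maps them to $111$. Let $\{c,d\}=\{1,2\}$, and assume that a factor $w$ of length $9$ contains at least six letters $c$. It contains at most three letters $d$, so it has three or four runs of $c$'s.

If it has three, then they all have length two, and $w$ contains one of
\[ ccdccdcc,\qquad ccdccddcc,\qquad ccddccdcc . \]
All runs of these words are complete runs of $\kol$. So $\kol$ contains $21212$ or $222$, which is impossible.

If it has four, then they are separated by three single letters $d$. So $D(w)$ is of the shape $1e1e'1$ with $e,e'\in\{1,2\}$. This word contains $111$ or equals $12121$, which is impossible too. Hence each letter occurs four or five times in every factor of length $9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a cycle $L_0,\ldots,L_{r-1}$ from Lemma~\ref{lemcyc}. By Lemma~\ref{lemnine} every mean lies in $[13/9,14/9]$. So by Lemma~\ref{lemint} the interval $[(13/9)^r,(14/9)^r]$ contains an integer. For $r=1,2,3$ these intervals are
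\[ \Bigl[\frac{13}{9},\frac{14}{9}\Bigr]\subset(1,2),\qquad
\Bigl[\frac{169}{81},\frac{196}{81}\Bigr]\subset(2,3),\qquad
\Bigl[\frac{2197}{729},\frac{2744}{729}\Bigr]\subset(3,4). \]
Hence $r\geq4$. No component has an integer mean, so the other assertions follow from Lemma~\ref{lemeq}.
\end{proof}

\section{Other Pairs of Letters}
\label{secab}

For other alphabets a fixed point of $\Delta$ may well be automatic, with an integer mean as required by Lemma~\ref{lemeq}.

\begin{example}
Over $\{2,4\}$ consider the fixed point $22\,44\,2222\,4444\cdots$ of $\Delta$. Written in the blocks $X=22$ and $Y=44$, it is the fixed point of the morphism
\[ X\mapsto XY,\qquad Y\mapsto XXYY . \]
Both letters have frequency $1/2$, so the mean is $3$. The vector $(2,4)$ of lengths of the images is a left eigenvector of the incidence matrix, with eigenvalue $3$. By \cite{D78,ADQ} this implies that the fixed point is $3$-automatic, and hence so is the original stream.
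\end{example}

The difficult alphabets are those in which one letter is even and the other is odd \cite{S11}. Our result extends to them if the two letters are not too far apart. This includes all alphabets $\{a,a+1\}$.

\begin{thm}
Let $1\leq a<b$, with $a+b$ odd and $(b-a)^2<2a+2$. Let $K$ be a stream over $\{a,b\}$ with $\Delta(K)=K$. Then $K$ is not generated by a strongly connected or synchronizing automaton in any base. If $K$ is uniformly recurrent, or if its letter frequencies exist, then $K$ is not automatic in any base.
\end{thm}
\begin{proof}
Assume that one of the assertions fails. By Lemmas~\ref{lemcomp} and~\ref{lemeq}, all components of $K$ have the same integer mean $\lambda$. The letter $b$ occurs with bounded gaps, so $\lambda\geq a+1$.

Let $w$ be a long word of a component, and let $z=D(w)$. The runs of $w$ alternate between the two letters, and the lengths of two consecutive complete runs differ by at most $b-a$. So the numbers of $a$'s and $b$'s in $w$ differ by at most $(b-a)|z|/2+O(1)$. It follows that
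\[ \Bigl|\,\Sigma w-\frac{a+b}{2}\,|w|\,\Bigr|\;\leq\;\frac{(b-a)^2}{4}\,|z|+O(1). \]
We divide by $|w|$ and use that $|w|/|z|$ tends to $\lambda$. Since $a+b$ is odd, this gives
\[ \frac12\;\leq\;\Bigl|\lambda-\frac{a+b}{2}\Bigr|\;\leq\;\frac{(b-a)^2}{4\lambda}\;\leq\;\frac{(b-a)^2}{4(a+1)}\;<\;\frac12, \]
a contradiction.
\end{proof}

\section{Conclusions and Further Research}
\label{secconcl}

We showed that when a uniformly recurrent, aperiodic stream and its run lengths are automatic in the same base, every long repetition has exactly the mean run length. For the Kolakoski stream this rules out all strongly connected and all synchronizing automata. It rules out arbitrary automata as soon as the stream is uniformly recurrent or has a letter frequency.

For the full problem it would suffice to prove that any two automatic components of $\kol$ have the same mean. Without this, our argument leaves room for a cycle of $r\geq4$ components whose rational means have an integer product. Sharper versions of Lemma~\ref{lemnine} would increase the lower bound on $r$. They cannot exclude all $r$, since for every $\delta>0$ the interval from $(3/2-\delta)^r$ to $(3/2+\delta)^r$ contains an integer once $r$ is large. So the remaining case needs an exact argument.

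Whether $\kol$ is morphic is not addressed by our method. Lemma~\ref{lemdiv} depends on the morphism being uniform, and without it there is no reason for the mean to be rational.

\end{document}
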